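\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\CH{\mathcal{CH}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\Q{{\mathcal Q}}
\def\1{{\mathbf 1}}
\def\hY{\widehat Y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Factorization with one residue factor]
{Factorization of Coleff-Herrera currents with one residue factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be a subvariety of pure codimension $p$ of a reduced Stein space or
of a projective variety. We prove that every Coleff-Herrera current on $Z$ is,
globally, the product of a holomorphic form and one residue current of
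Bochner-Martinelli type, which has support on $Z$ and is defined by $p+1$
functions. We then determine, locally on a manifold, when the residue factor can
be chosen $\dbar$-closed. This is possible precisely for the holomorphic
multiples of Coleff-Herrera products of essential intersections contained in $Z$.
In codimension two the support of a closed factor must be a set-theoretic
complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced complex space of pure dimension $n$, and let $Z\subset X$
be a subvariety of pure codimension $p\ge 1$. When $X$ is smooth, a
$(*,p)$-current $\mu$ with support on $Z$ is a {\it Coleff-Herrera current},
$\mu\in\CH_Z$, if $\dbar\mu=0$, $\bar\I_Z\mu=0$, and $\mu$ has the standard
extension property. When $X$ is singular we say that a current $\mu$ on $X$ is in
$\CH_Z$ if its direct images under local embeddings in manifolds are. We allow $Z$
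to lie in $X_{sing}$. By a holomorphic form on $X$ we mean a form that is
locally the restriction of a holomorphic form in the ambient manifold.

Let $f=(f_1,\ldots,f_m)$ be a holomorphic tuple with zero set $Z^f$. For each
subtuple $f_I$ of length $p$, Passare, Tsikh, and Yger, \cite{PTY}, introduced the
residue current of Bochner-Martinelli type
\begin{equation}\label{bmdef}
R^f_I=\lim_{\epsilon\to0}\dbar\chi(|f|^2/\epsilon)\w
c_p\frac{\overline{\vartheta(f_I)}}{|f|^{2p}},\qquad
\vartheta(w)=\sum_{j=1}^p(-1)^{j-1}w_j\bigwedge_{\ell\ne j}dw_\ell .
\end{equation}
Here and below $\chi$ is a smooth function that is $0$ near $0$ and $1$ near
$\infty$. The constant $c_p$ is chosen so that, for a complete intersection
$F=(F_1,\ldots,F_p)$, we get the Coleff-Herrera product
\begin{equation}\label{chdef}
\mu^F=\dbar\Big[\frac1{F_1}\Big]\w\ldots\w\dbar\Big[\frac1{F_p}\Big].
\end{equation}
We call the scalar $(0,p)$-currents \eqref{bmdef} {\it coefficients}.

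Andersson, \cite[Theorem~1.1]{A3}, proved that locally on a manifold each
$\mu\in\CH_Z$ is a sum $\sum_I R^f_I\w\alpha_I$, where $Z^f=Z$ and the $\alpha_I$
are holomorphic forms. The point is that, in contrast to the classical
representation $\mu=\mu^F\w\alpha$, \cite{DS}, the residue factors have support on
$Z$. In \cite{A4} he obtained a similar sum with the current of a free resolution,
and Samuelsson Kalm, \cite{SK}, gave integral formulas for its holomorphic factors.
For currents of integration there are also global formulas, see
\cite{BY}, \cite{A2}, and \cite{LW}. These representations are sums, and the
ambient space is smooth. Our first result is that one term suffices, globally and
for arbitrary singularities.

\begin{thm}\label{main}
Assume that $X$ is Stein, let $\mu\in\CH_Z(X)$, and let $m\ge p+1$. Then there are a
holomorphic $m$-tuple $f$ and a holomorphic form $\alpha$ on $X$ such that
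\begin{equation}\label{fac}
\mu=R^f_{1,\ldots,p}\w\alpha .
\end{equation}
The current $R^f_{1,\ldots,p}$ has support on $Z$, and all other $R^f_I$ with $|I|=p$
vanish. Moreover $Z\subset Z^f$ and $Z^f\setminus Z$ has codimension at least $m$,
so that $Z^f=Z$ if $m=n+1$.

The same holds if $X$ is projective, with $f_j$ sections of $L^d$ and $\alpha$
taking values in $L^{pd}$, for any ample line bundle $L$ and all large $d$.
\end{thm}

In the Stein case $Z$ may have infinitely many components and $\mu$ need not have
finite order. The bound $m\ge p+1$ is sharp, both locally and globally, see
Examples~\ref{projex} and~\ref{detex}.

One would like the residue factor to be a Coleff-Herrera current as well, that is,
to be $\dbar$-closed. This is false in general, and our second result says exactly
when it can be achieved. The product \eqref{chdef} makes sense for any ordered tuple
if it is formed from right to left. We say that a $p$-tuple
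$(h,G)=(h,G_2,\ldots,G_p)$ is {\it admissible} if $G$ is a complete intersection in
$\{h\neq0\}$. With a term from Coleff and Herrera, \cite{CH}, we then call
$$
Z_e(h,G)=\overline{Z^G\setminus Z^h}\cap Z^h
$$
its {\it essential intersection}. It has pure codimension $p$, although the common
zero set of $h$ and $G$ may be much larger.

\begin{thm}\label{closed}
The following holds for germs at $0\in\C^n$.

\noindent (i) Assume that $R^f_I$, $|I|=p$, is nonzero, $\dbar$-closed, and has
support on a variety of codimension $p$. Then $R^f_I=v\mu^{(h,G)}$, where $v$ is
holomorphic and $(h,G)$ is an admissible tuple whose essential intersection is the
support of $R^f_I$.

\noindent (ii) If $(h,G)$ is admissible and $N$ is large, then
$R^{(h^N,G)}_{1,\ldots,p}=\mu^{(h^N,G)}$. This current is $\dbar$-closed and its
support is $Z_e(h,G)$.
\end{thm}

Nothing is assumed about $Z^f$ in (i). Since
$\mu^{(h,G)}=h^{N-1}\mu^{(h^N,G)}$, it follows that a germ $\mu\in\CH_Z$ can be
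written as in \eqref{fac} with a residue factor in $\CH_Z$ if and only if
$\mu=\mu^{(h,G)}\w\alpha'$ with $(h,G)$ admissible, $Z_e(h,G)\subset Z$, and
$\alpha'$ holomorphic. In that case one can take $m=p$. Recall that $Z$ is a
set-theoretic complete intersection if it is the zero set of $p$ functions.

\begin{cor}\label{stci}
Let $Z$ be a germ at $0\in\C^n$ of pure codimension $p$.

\noindent (i) There is a tuple $f$ with $Z^f=Z$ such that all $R^f_I$, $|I|=p$, are
$\dbar$-closed if and only if $Z$ is a set-theoretic complete intersection.

\noindent (ii) If $p=2$, then $Z$ is the support of some $\dbar$-closed $R^f_I$,
$|I|=2$, if and only if $Z$ is a set-theoretic complete intersection.
\end{cor}

For the $2\times3$ matrices of rank at most one it follows that no nonzero germ
in $\CH_Z$ is even a finite sum of products with closed coefficients supported on
$Z$. Part (ii) does not extend to all $p$, see Example~\ref{planes}.

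The proof of Theorem~\ref{main} uses the restrictions of residue currents due to
Andersson and Wulcan, \cite{AW1}. We single out one coefficient by letting the other
entries of $f$ vanish to high order, in the spirit of the weighted currents in
\cite{BY} and \cite{W}. The main work is Theorem~\ref{closed}~(i). It is carried out
on the blow-up of $f_I$ and relies on Berndtsson's curvature formula, \cite{Be}, on
theorems of Koll\'ar and Takegoshi, \cite{Ko}, \cite{Ta}, and on Grothendieck's
connectedness theorem, \cite{Gr}. Our essential divisors are modeled on the essential
multi-indices of Jonsson and Wulcan, \cite{JW}, who treat the case when $Z^f$ is a point.

\section{Pseudomeromorphic currents}\label{prel}

We use the following facts from \cite{AW1} and \cite{AW2}. The class of
pseudomeromorphic currents contains \eqref{bmdef} and \eqref{chdef}. It is preserved
by $\dbar$, by multiplication by smooth forms, by direct images under modifications,
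and, for currents with compact support, by direct images under holomorphic mappings
into manifolds. If $\tau$ is pseudomeromorphic, then so are its restrictions
$\1_W\tau$ to subvarieties and the currents
$$
\1_{\{h\ne0\}}\tau=\lim\chi_\epsilon\tau,\quad
\Big[\frac1h\Big]\tau=\lim\frac{\chi_\epsilon}h\tau,\quad
\dbar\Big[\frac1h\Big]\w\tau=\lim\frac{\dbar\chi_\epsilon}h\w\tau .
$$
Here $\chi_\epsilon=\chi(|h|^2/\epsilon)$, and $h$ may be a holomorphic section of a
Hermitian line bundle. If $h$ vanishes on the support of $\tau$, then
\begin{equation}\label{anti}
\bar h\tau=0,\qquad d\bar h\w\tau=0.
\end{equation}
The {\it dimension principle} states that a pseudomeromorphic $(*,p)$-current
with support on a variety of codimension $>p$ is zero. On a manifold, $\CH_Z$
is the sheaf of $\dbar$-closed pseudomeromorphic $(*,p)$-currents with support on
$Z$. Furthermore, by \cite[Section~3]{AW3}, a pseudomeromorphic $(*,0)$-current on a
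manifold is zero if it vanishes on the open set where it is smooth.

Let $F$ be a complete intersection, and let $\J(F)$ be the ideal sheaf it generates.
Also on a singular space, see \cite{PTY} and \cite{La}, we have
$R^F_{1,\ldots,p}=\mu^F$, as well as the {\it transformation law}: if $F=M\Phi$, where
$M$ is a holomorphic $p\times p$ matrix and $\Phi$ is a complete intersection, then
$\mu^\Phi=(\det M)\mu^F$.

On a manifold we have three more facts, see \cite{CH}, \cite{DS}, \cite{P}, and
\cite[Section~4]{A3}. The annihilator of $\mu^F$ is $\J(F)$. The current
$\mu^F\w dF$, where $dF=dF_1\w\ldots\w dF_p$, is a nonzero constant times the current of
integration over the cycle of $F$ (the Poincar\'e-Lelong formula). Finally, if
$\Omega^*$ denotes the sheaf of holomorphic forms, then
\begin{equation}\label{ds}
\{\mu\in\CH_{Z^F};\ \J(F)\mu=0\}=\mu^F\w\Omega^* .
\end{equation}

\begin{lma}\label{coh}
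Let $\tau_1,\ldots,\tau_r$ be pseudomeromorphic $(*,p)$-currents on a manifold that have
support on $Z$ and are $\dbar$-closed outside a nowhere dense analytic subset of $Z$.
Then they generate a coherent $\Ok$-module, on which multiplication by any holomorphic
function that is generically nonzero on $Z$ is injective.
\end{lma}

\begin{proof}
The injectivity follows from the dimension principle. Locally some such function $v$
annihilates all $\dbar\tau_j$. Then the $v\tau_j$ are in $\CH_Z$ and are annihilated by
a complete intersection $F$ that vanishes on $Z$. By \eqref{ds}, multiplication by $v$
embeds our finitely generated module in the coherent sheaf $\Omega^*/\J(F)\Omega^*$.
\end{proof}

\section{The essential divisors}\label{ess}

Write $f=(F,g)$, where $F=(F_1,\ldots,F_p)$ is generically nonzero, and put
$R=R^f_{1,\ldots,p}$. Locally in $X$ there is a smooth modification $\pi\colon Y\to X$
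such that
$$
\pi^*f=s_0f',\qquad \pi^*F=sF' .
$$
Here $f'$ and $F'$ are nowhere vanishing tuples of sections of line bundles $L_0$
and $L$, $s_0$ and $s$ are sections of the dual bundles, and the divisor $D$ of $s$ has
simple normal crossings. We get holomorphic mappings
$\varphi=[f']\colon Y\to\PP^{m-1}$ and $\psi=[F']\colon Y\to\PP^{p-1}$.
By the homogeneity of $\vartheta$, cf.\ \cite{A1},
\begin{equation}\label{up0}
R^f_I=\pi_*\Big(\dbar\Big[\frac1{s_0^p}\Big]\w
c_p\frac{\overline{\vartheta(f'_I)}}{|f'|^{2p}}\Big).
\end{equation}
We have $s=es_0$ with $e$ holomorphic, and $f'_{1,\ldots,p}=eF'$. Let
$$
\rho=\dbar\Big[\frac1{s^p}\Big],\qquad
b=c_p\frac{\overline{\vartheta(F')}}{|F'|^{2p}},\qquad
\kappa=\frac{|e|^2|F'|^2}{|f'|^2}=\pi^*\frac{|F|^2}{|f|^2}.
$$
Then $\kappa$ is smooth, and $b$ is the pullback under $\psi$ of a smooth
$(0,p-1)$-form on $\PP^{p-1}$ with values in $\Ok(-p)$. In particular $\dbar b=0$.
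Since $\dbar[1/s_0^p]=e^p\rho$,
\begin{equation}\label{up}
R=\pi_*(\kappa^p\rho\w b).
\end{equation}
If $m=p$, then $\kappa=1$ and so $R$ is $\dbar$-closed.

\begin{lma}\label{restr}
Let $F$ be a complete intersection and let $Z$ be a union of irreducible components of
$Z^F$. Assume that the entries of $g$ are in $\I_Z\J(F)$ generically on $Z$, and that $g$
does not vanish identically on any other component of $Z^F$. Then $R=\1_Z\mu^F$, and the
other $R^f_I$, $|I|=p$, vanish.
\end{lma}

\begin{proof}
By the dimension principle it is enough to consider generic points of $Z^F$.
At such a point outside $Z$ we have $f\neq0$, and all the currents vanish. Near such a
point on $Z$ we can take $s_0=s$ and $f'=(F',g')$, where $g'$ vanishes on the support
of $D$. By \eqref{anti}, $\bar g'_j$ and $d\bar g_j'$ annihilate $\rho$. Hence
$\kappa\rho=\rho$, so that $R=R^F_{1,\ldots,p}=\mu^F$, and \eqref{up0} is zero for all
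other $I$.
\end{proof}

Assume now that $X$ is open in $\C^n$. We have $\rho=\sum_V\rho_V$, where $V$ runs over the
irreducible components of $D$ and $\rho_V=\1_V\rho$. We say that $V$ is {\it dominant}
if the pullback to $V$ of $\vartheta(F')\w\pi^*dz_K$ is not identically zero for some
$K$ with $|K|=n-p$. Equivalently, at generic points of $V$ the mapping $(\pi,\psi)|_V$
is an immersion and $\psi|_V$ is a submersion. Then $\dim\pi(V)\ge n-p$. We say that $V$
is {\it essential} if it is dominant and $\kappa\not\equiv0$ on $V$.

\begin{lma}\label{supp}
If $V$ is not essential, then $\pi_*(\kappa^p\rho_V\w b)=0$. The support of $R$ is the
union of the sets $\pi(V)$ with $V$ essential.
\end{lma}

\begin{proof}
If $\kappa\equiv0$ on $V$, then $e$ vanishes on $V$, so $\kappa\rho_V=0$ by \eqref{anti}.
If $V$ is not dominant and is locally given by $t=0$, then each
$b\w\pi^*d\bar z_K$ is in the ideal generated by $\bar t$ and $d\bar t$. Thus
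$\rho_V\w b\w\pi^*\xi=0$ for all test forms $\xi$ of bidegree $(n,n-p)$. This proves the
first statement and one inclusion.

For the other one we use a positivity argument, cf.\ \cite{A2} and \cite{JW}.
Locally $\pi^*dF=s^{p-1}ds\w\vartheta(F')+s^pdF'$. Hence $R\w dF$ is a nonzero constant
times $\pi_*(\kappa^p[D]\w\psi^*\omega^{p-1})$, where $\omega$ is the Fubini-Study form.
This is a sum of positive currents, and the term that comes from an essential $V$ has
support $\pi(V)$.
\end{proof}

\section{The factorization}

We first find a factorization at one point of each component of $Z$. This is the only
step where the singularities of $X$ matter.

\begin{lma}\label{point}
Let $\mu\in\CH_Z(X)$. Each irreducible component of $Z$ contains a point of $Z_{reg}$ near
which $\mu=\mu^\Phi\w\alpha$, where $\Phi$ is a $p$-tuple with zero set $Z$ and $\alpha$
is a holomorphic form.
\end{lma}

\begin{proof}
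Near a point of the component, take an embedding $i$ of $X$ in an open subset of
$\C^{n+c}$. Choose a complete intersection $H=(H_1,\ldots,H_c)$ in $\I_X$ that generates
$\I_X$ generically on $X$, and a $p$-tuple $\Phi$ in $\I_Z$ such that $(\Phi,H)$ is a
complete intersection. Let $x$ be a point of the component near which $Z$ is smooth and
equal to the zero set of $(\Phi,H)$. In this proof $\Ok$ and $\Omega^j$ denote stalks at
$x$ in $\C^{n+c}$. Take $a\in\Ok$ that is generically nonzero on $X$ and vanishes on the
other components of $Z^H$. By the Poincar\'e-Lelong formula, with
$\Phi^r=(\Phi_1^r,\ldots,\Phi_p^r)$ and a constant $C\neq0$,
\begin{equation}\label{pl}
i_*(a\mu^{\Phi^r})=\mu^{\Phi^r}\w a[X]=C\mu^{(\Phi^r,H)}\w a\,dH .
\end{equation}

Let $\mathfrak p\subset\Ok$ be the prime ideal of $Z$. Then
$B=(\Ok/\J(H))_{\mathfrak p}$ is a Gorenstein local ring with $\Phi$ as a system of
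parameters. The module $E=\bigcup_r\Ok\mu^{(\Phi^r,H)}$ is the direct limit of the modules
$\Ok/\J(\Phi^r,H)$ under multiplication by $\Phi_1\cdots\Phi_p$. Thus $E_{\mathfrak p}$
is the top local cohomology module of $B$, and so it is an injective $B$-module.

We can treat each bidegree $(k,p)$ of $\mu$ separately. Since $H$ annihilates
$i_*\mu$, the coefficients of $i_*\mu$ are in $E$ by \eqref{ds}. After a trivialization of
$\Omega^{n+c}$, the mapping $\xi\mapsto i_*\mu\w\xi$ therefore induces a homomorphism
$\ell\colon\Omega^{n-k}\otimes B\to E_{\mathfrak p}$. If $a\,dH\w\xi=0$ modulo $\J(H)$, then
the pullback of $\xi$ to $X_{reg}$ vanishes, and hence $i_*\mu\w\xi=0$ since $\mu$ is a
current on $X$. Thus $\ell$ vanishes on the kernel of
$$
a\,dH\w\ \colon\ \Omega^{n-k}\otimes B\to\Omega^{n+c-k}\otimes B .
$$
By injectivity $\ell$ factors through a homomorphism
$\Omega^{n+c-k}\otimes B\to E_{\mathfrak p}$, which is exterior multiplication by a $k$-form
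with coefficients in $E_{\mathfrak p}$. Clearing denominators we get
$$
u\,i_*\mu=\mu^{(\Phi^r,H)}\w\alpha\w a\,dH
$$
for some $r$, $\alpha\in\Omega^k$, and $u\notin\mathfrak p$. In view of \eqref{pl}, any nearby
point of $Z$ where $u\neq0$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be trivial if $X$ is Stein. In both cases a coherent sheaf is generated by global
sections after tensoring with a high power of $L$. We shall successively choose sections of
various ideal sheaves, twisted by powers of $L$, whose zero sets are contained in $Z$. We do
so in {\it general position}: the new section must not vanish identically on any irreducible
component of the common zero set of any subfamily of the earlier ones, unless this component
lies in the zero set of the ideal sheaf in question. This amounts to nonvanishing at
countably many points, so it is possible by Baire's theorem.

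For each component $Z_j$ of $Z$ take a point $x_j$ and a tuple $\Phi$ as in
Lemma~\ref{point}, and take $r_j$ such that $\I_Z^{r_j}\subset\J(\Phi)$ at $x_j$. The ideal
sheaf $\Q=\bigcap_j\I_{Z_j}^{r_j}$ is coherent and has zero set $Z$. Choose sections
$F_1,\ldots,F_p$ of $\Q\otimes L^{d_0}$. They form a complete intersection, and $Z$ is a union
of components of $Z^F$.

By Lemma~\ref{coh}, applied in local embeddings, the sheaf
$$
\mathcal M=\{(u,\alpha)\in\Ok\oplus(\Omega^*\otimes L^{pd_0});\ u\mu=\1_Z\mu^F\w\alpha\}
$$
is coherent. Let $\I\subset\Ok$ be its projection on the first summand. Clearly $\I=\Ok$
outside $Z$. Near $x_j$ we have $F=M\Phi$, so
$\mu^\Phi=\1_Z\mu^\Phi=(\det M)\1_Z\mu^F$, and hence $\I=\Ok$ at $x_j$. Thus the zero set
of $\I$ is nowhere dense in $Z$. Choose also $r_j'$ such that
$\Q'=\bigcap_j\I_{Z_j}^{r'_j}$ is contained in $\I_Z\J(F)$ generically on $Z$.

Let $d$ be large. Choose a section $(u_1,\alpha_0)$ of $\mathcal M\otimes L^{d-d_0}$ with
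$u_1$ in general position as a section of $\I\otimes L^{d-d_0}$. Then choose sections
$u_2,\ldots,u_p$ of $L^{d-d_0}$, and finally sections $g_1,\ldots,g_{m-p}$ of
$\Q'\otimes L^d$. The $u_j$ are generically nonzero on $Z$, and
$\widetilde F=(u_1F_1,\ldots,u_pF_p)$ is a complete intersection. Let $f=(\widetilde F,g)$.
Then $Z^f\setminus Z$ has codimension at least $m$. By Lemma~\ref{restr},
$R^f_{1,\ldots,p}=\1_Z\mu^{\widetilde F}$ and the other coefficients vanish. By the
transformation law,
$$
u_1\mu=\1_Z\mu^F\w\alpha_0=u_1R^f_{1,\ldots,p}\w u_2\cdots u_p\alpha_0 .
$$
We can cancel $u_1$ by Lemma~\ref{coh}, and so \eqref{fac} follows.
\end{proof}

\begin{remark}
The proof also works if $\mu$ has poles on $Z$. It is enough that, in local embeddings, the
direct image of $\mu$ satisfies the hypothesis of Lemma~\ref{coh}.
\end{remark}

\begin{ex}\label{projex}
On a projective manifold the current of integration $[Z]$ is in $\CH_Z$, so it has a
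factorization \eqref{fac} with $m=p+1$. It never has one with $m=p$, even if $Z$ is a
complete intersection. In fact, by \eqref{up} the right hand side of \eqref{fac} would then be
$\dbar$-exact, whereas $Z$ has positive volume with respect to a K\"ahler form.
\end{ex}

\section{The product of an admissible tuple}

\begin{proof}[Proof of Theorem~\ref{closed} (ii)]
We may assume that $p\ge2$ and $h\not\equiv0$, and we work in a small ball. Let $S$ be the
closure of $Z^G\setminus Z^h$, let $Z=S\cap Z^h$, and let $F=(h^N,G)$. The current
$\mu^F=\dbar([1/h^N]\mu^G)$ is $\dbar$-closed and has support on $Z$. By the Poincar\'e-Lelong
formula, $\mu^F\w dF$ is a nonzero constant times the divisor of $h^N$ on an effective cycle
with support $S$. Thus the support of $\mu^F$ is all of $Z$.

Let the tuple $\sigma$ generate $\I_S$. Since $h\sigma$ vanishes on $Z^G$, there is an
$N_0$ such that $|h\sigma|^{N_0}\le C|G|$. Take $N>N_0$ and put $w=G/h^N$ in $\{h\neq0\}$. Then
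\begin{equation}\label{loj}
|\sigma|^{N_0}\le C|w||h|^{N-N_0}.
\end{equation}
We use Section~\ref{ess} with $f=F$. Near a generic point of a dominant $V$ the mapping $w$ is
bounded, so $\pi(V)\subset Z$ by \eqref{loj}. Hence $R\in\CH_Z$ by Lemma~\ref{supp}. By
\cite[Theorem~6.1]{A3}, a current in $\CH_Z$ in a ball is zero if it annihilates all test forms
that are $\dbar$-closed near $Z$. It is thus enough to see that $R.\xi=\mu^F.\xi$ for such a
form $\xi$ of bidegree $(n,n-p)$.

Call a form on $\C^{p-1}$ radial if it is $d\bar w_2\w\ldots\w d\bar w_p$ times a smooth
function of $|w|^2$. For a radial $\beta$ with compact support let
$$
I(\beta,\epsilon)=\int\frac{\dbar\chi(|h|^2/\epsilon)}{h^{Np}}\w\beta(w)\w\xi .
$$
Where $F'_1\neq0$ we can take $s=\pi^*h^N$, and then $b=\beta_0(w)$ with $\beta_0$ radial and
integrable. Let $\beta_\delta=\chi\big(1/(\delta(1+|w|^2))\big)\beta_0$. Since
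$1/(1+|w|^2)=|F_1'|^2/|F'|^2$ and no dominant $V$ lies in $\{F'_1=0\}$, it follows from \eqref{up} and
Lemma~\ref{supp} that
$$
R.\xi=\lim_{\delta\to0}\lim_{\epsilon\to0}I(\beta_\delta,\epsilon).
$$

The mapping $(h,w)\colon\{h\ne0\}\to\C^*\times\C^{p-1}$ is proper on the support of $\xi$, and the
direct image of $\xi$ is a $(p,0)$-current. Given $r$, it follows from \eqref{loj} that this current is
$\dbar$-closed, and hence holomorphic, where $|w|<r$ and $|h|$ is small. By the mean value
property, if $\epsilon$ is small and $\beta$ has support in $\{|w|<r\}$, then $I(\beta,\epsilon)$
only depends on $\int\beta\w dw$. We may therefore replace $\beta_\delta$ by a constant $m_\delta$
times the radial form
$$
\dbar\chi(|w|^2/\delta')\w c_{p-1}\overline{\vartheta(w)}/|w|^{2p-2}.
$$
Since $w$ is a complete intersection in $\{h\neq0\}$, this form tends to
$\mu^w=h^{N(p-1)}\mu^G$ there when $\delta'\to0$. Thus
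$I(\beta_\delta,\epsilon)\to m_\delta\,\mu^F.\xi$ when $\epsilon\to0$. The limit of $m_\delta$
depends only on $p$, and the case when $(h,G)$ is part of a coordinate system shows that it is $1$.
\end{proof}

\section{The divisors of a closed coefficient}\label{geo}

In this section and the next, $X$ is a ball in $\C^n$, $1<p<n$, and $R=R^f_{1,\ldots,p}$ is
$\dbar$-closed with support on a variety of codimension $p$. By Lemma~\ref{supp} its support $Z$ is a
variety of pure codimension $p$, whose components are the sets $\pi(V)$ with $V$ essential. After
shrinking $X$ we may assume that $\pi$ is projective and biholomorphic outside $D$, and that $Y$ is
K\"ahler.

Let $\hat\pi\colon\hY\to X$ be the normalized blow-up of $\J(F)$. Then $\pi=\hat\pi\circ q$, where
$q\colon Y\to\hY$ has connected fibers. Both $\psi$ and $L$ descend to $\hY$, the mapping
$(\hat\pi,\psi)$ is finite, and $L$ is $\hat\pi$-ample. Thus $V$ is dominant if and only if $q(V)$
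is a divisor and $\psi|_V$ has rank $p-1$. By rank we mean generic rank. We need the following two results.

\smallskip
\noindent (K) (\cite{Ko}, \cite{Ta}; see \cite[Theorem~2.9]{Fu}.)
{\it Let $q\colon V\to T$ be a proper surjective mapping from a connected K\"ahler manifold, let $T$ be
projective over a Stein space, and let $M$ be a relatively ample line bundle on $T$. Then
$R^1q_*K_V$ is torsion free and $H^1(T,q_*K_V\otimes M)=0$.}

\smallskip
By the Leray spectral sequence, a class in $H^1(V,K_V\otimes q^*M)$ is therefore zero if it vanishes
over some nonempty open subset of $T$. If $q$ is generically finite, the whole group is zero.

\smallskip
\noindent (B) (\cite[Section~4]{Be}.)
{\it Let $V\to\Delta$ be a proper submersion from a K\"ahler manifold to a disc, and let $M\to V$ be a
Hermitian line bundle with curvature $i\Theta^M\ge0$. Let $\Theta$ be the curvature of the $L^2$-metric on the bundle
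with fibers $H^0(V_t,K_{V_t}\otimes M)$. If $u$ is a holomorphic section whose covariant derivative
vanishes at $0$, then it is represented by a smooth $M$-valued $(\dim V-1,0)$-form $\hat u$ on $V$
such that $\langle i\Theta u,u\rangle$ at $0$ is at least the fiber integral of the nonnegative form
$c\,i\Theta^M\w\hat u\w\overline{\hat u}$, where $|c|=1$.}

\smallskip
In particular $\Theta u\ne0$ if there is a point of $V_0$ where $u\neq0$ and $i\Theta^M$ is strictly
positive. We shall test the equation $\dbar R=0$ against forms with prescribed residues.

\begin{lma}\label{ext}
Let $(M,t)$ be $(L,s)$ or $(L_0,s_0)$, and let $V_0,\ldots,V_r$ be distinct components of the divisor
of $t$. Let $\eta_j$ be a meromorphic $(n-1)$-form on $V_j$ with values in $M^p$ and at most simple poles along
the other $V_\ell$. If the current $\eta=\sum[V_j]\w\eta_j$ is $\dbar$-closed, then there is a holomorphic
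$n$-form $\phi$ in $X$ such that $\dbar[1/t^p]\w\pi^*\phi=\eta$.
\end{lma}

\begin{proof}
By (K), applied to the mapping from $Y$ to the blow-up of $\J(F)$ or $\J(f)$, we have
$H^1(Y,K_Y\otimes M^p)=0$. Hence $\eta=\dbar\Psi$ for an $(n,0)$-current $\Psi$. Outside the singular locus of
$\bigcup V_j$, the current $\Psi$ is a meromorphic form with at most simple poles along the $V_j$. It extends to such a form on
$Y$. The extension is locally integrable, and its $\dbar$ is the sum of its residues, that is, $\eta$.
Finally, $t^p\Psi$ is a holomorphic $n$-form on $Y$, and so it is of the form $\pi^*\phi$.
\end{proof}

\begin{lma}\label{flat}
If $V$ is essential, then $\varphi$, and hence $\kappa$, is locally constant on the fibers of $\psi|_V$
wherever $\psi|_V$ is a submersion.
\end{lma}

\begin{proof}
Where $\kappa\neq0$, the mapping $\psi$ is $\varphi$ followed by a linear projection. If $\varphi|_V$ has rank
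$p-1$, then $d\varphi|_V$ and $d\psi|_V$ therefore have the same kernel generically, and the lemma follows by
continuity. Assume instead that $\varphi|_V$ has rank at least $p$.

Let $u$ be the restriction of $\vartheta(f'_{1,\ldots,p})=e^p\vartheta(F')$ to the fibers of $\pi|_V$.
The generic fibers have dimension $p-1$, and $u\not\equiv0$ since $V$ is essential. Take $y\in V$ such that $u(y)\ne0$,
$d\varphi|_V$ has rank at least $p$ at $y$, and $x=\pi(y)$ is a point of $Z_{reg}$ and a regular value of $V\to\pi(V)$.
Replace $X$ by a small ball centered at $x$, and $V$ by its component through $y$. Let $t$ be coordinates on $Z$.

Give $L_0=\varphi^*\Ok(1)$ the Fubini-Study metric. Then $u$ is a holomorphic section of the Hermitian bundle over $Z$
with fibers $H^0(V_t,K_{V_t}\otimes L_0^p)$. If $u'$ is any holomorphic section of this bundle, then Lemma~\ref{ext}
applies to the holomorphic form $u'\w\pi^*dt$ on $V$. By \eqref{up0}, the resulting current $R\w\phi$ is a nonzero constant times
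$\langle u',u\rangle\,dt\w[Z]$. It is $\dbar$-closed, so $\langle u',u\rangle$ is holomorphic. Since $u'$ is
arbitrary, $u$ is parallel for the Chern connection. Thus $\Theta u=0$.

Since $u(y)\neq0$, the mapping $d\varphi$ is injective on the tangent space of the fiber at $y$. By the assumption on the rank there is a tangent
vector to $V$ at $y$ whose image is not in the image of this space. Let $\Delta\subset Z$ be a disc through $x$ that is tangent to the
projection of this vector. On the part of $V$ over $\Delta$ the mapping $\varphi$ is an immersion at $y$, so $L_0^p$ is
strictly positive at $y$. This contradicts (B).
\end{proof}

\begin{lma}\label{pole}
Let $V$ be essential, and let $V'$ be dominant but not essential. If $T$ is an irreducible component of $q(V)\cap q(V')$ of dimension
$n-2$, then $\psi|_T$ has rank less than $p-1$.
\end{lma}

\begin{proof}
Assume that the rank is $p-1$. Since $(\hat\pi,\psi)$ is finite, there is a $K$ with $|K|=n-p-1$ such that the $(n-2)$-form
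$\zeta=\vartheta(F')\w\hat\pi^*dz_K$ is not identically zero on $T$. We write $\zeta$ also for its pullback to $Y$.

The fiber of $q$ over a generic point of $T$ is connected and meets both $V$ and $V'$. It is either a point or a curve that is
contained in the union of those components of $D$ that are mapped onto $T$. Hence there are distinct components
$V=V_0,V_1,\ldots,V_r=V'$ of $D$, with $q(V_j)=T$ for $0<j<r$, and components $C_j$ of $V_{j-1}\cap V_j$ such that
$q(C_j)=T$. Let $d_j$ be the degree of the generically finite mapping $C_j\to T$. We claim that on each $V_j$ we can solve
\begin{equation}\label{chain}
\dbar\eta_j=\frac1{d_{j+1}}[C_{j+1}]\w\zeta-\frac1{d_j}[C_j]\w\zeta ,
\end{equation}
where the terms with $C_0$ and $C_{r+1}$ are omitted.

The obstruction lies in $H^1(V_j,K_{V_j}\otimes L^p)$. For $j=0$ and $j=r$ this group is zero by (K). For $0<j<r$ it is
enough, by (K), to consider a small ball in $T_{reg}$ over which $V_j$ is a smooth family of compact curves, say with $\ell$ connected components, and
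$C_j$ and $C_{j+1}$ are unramified. There the class is determined by its fiber integrals over the connected components. Since $V_j$ is connected, the
Stein factorization of $V_j\to T$ is irreducible, and $C_j$ is mapped onto it with degree $d_j/\ell$. Thus each connected component of a fiber
contains $d_j/\ell$ points of $C_j$, and likewise $d_{j+1}/\ell$ points of $C_{j+1}$. The fiber integrals are therefore
$\zeta/\ell-\zeta/\ell=0$, and the claim follows.

By \eqref{chain}, $\eta_j$ is meromorphic with at most simple poles along $C_j$ and $C_{j+1}$, and $\sum[V_j]\w\eta_j$ is $\dbar$-closed.
From Lemma~\ref{ext} and \eqref{up} we get a holomorphic form $\phi$ such that
$$
\pm R\w\phi=\sum_j\pi_*([V_j]\w\eta_j\w\kappa^pb)=\pi_*([V]\w\eta_0\w\kappa^pb).
$$
The terms with $j>0$ vanish as in Lemma~\ref{supp}, since these $V_j$ are not essential. By Lemma~\ref{flat} the pullback of
$\kappa^pb$ to $V$ is $\dbar$-closed. Applying $\dbar$ we thus find that $\pi_*([C_1]\w\zeta\w\kappa^pb)=0$. After multiplication by
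$d\bar z_K$ this current is a nonzero constant times the direct image of the positive measure $\kappa^p|\zeta\w\bar\zeta|/|F'|^{2p}$ on $C_1$.
Hence $\kappa\equiv0$ on $C_1$.

At a generic point of $C_1$ the mapping $\psi|_{C_1}$ is a submersion, so all nearby local fibers of $\psi|_V$ meet $C_1$.
By Lemma~\ref{flat}, $\kappa$ then vanishes on an open subset of $V$. This is impossible since $V$ is essential.
\end{proof}

\section{The structure of closed coefficients}

We keep the assumptions of Section~\ref{geo} and slice $R$ by the fibers of $\psi$. Let $h=F_1$. In the chart of $\PP^{p-1}$ where the first coordinate
is $1$ we have $\psi=\pi^*(F_2/h,\ldots,F_p/h)$, and we take $s=\pi^*h$. For $\lambda\in\C^{p-1}$ let $Y_\lambda\subset Y$ and
$\hY_\lambda\subset\hY$ be the fibers of $\psi$. We say that $\lambda$ is {\it generic} if the following two conditions hold.

\smallskip
\noindent (a) It is a regular value of $\psi$ on $Y$, on each component of $D$, and on each intersection of such components.

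\noindent (b) For each irreducible component $T$ of a set $q(V)$ or $q(V)\cap q(V')$, the set $T\cap\hY_\lambda$ has dimension at most
$\dim T-p+1$, and it is empty if $\psi|_T$ has rank less than $p-1$.

\smallskip
By Sard's theorem almost every $\lambda$ is generic. For such a $\lambda$, let $A$ be the union of the sets $q(V)\cap\hY_\lambda$ with $V$
essential, and let $A'$ be the corresponding union over the remaining dominant $V$. Both have pure dimension $n-p$. The zero set of $h$ on
$\hY_\lambda$ also has pure dimension $n-p$, so by (b) it is $A\cup A'$. For an essential $V$ we have
$(\pi,\psi)(V)=\pi(V)\times\PP^{p-1}$, since both sets are irreducible of dimension $n-1$. Thus $\hat\pi(A)=Z$.

Recall Grothendieck's connectedness theorem, \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{Gr}: {\it the zero set of $r$ functions on an irreducible germ of
dimension $d$ is not the union of two germs, neither contained in the other, that meet in dimension less than $d-r-1$.}

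\begin{lma}\label{disj}
If $\lambda$ is generic, then $A\cap A'=\emptyset$. Near each point of $A$ the tuple $a=g/h$ is holomorphic on $\hY$ and constant on $A$.
\end{lma}

\begin{proof}
The space $\hY_\lambda$ is the image of the manifold $Y_\lambda$ under a proper modification with connected fibers. It is therefore locally irreducible of
dimension $n-p+1$. By Lemma~\ref{pole} and (b), $A\cap A'$ has dimension at most $n-p-2$, so it is empty by the connectedness theorem.

Each divisor $q(V)$ that passes through a point of $A$ comes from a dominant $V$, by (b), and hence from an essential one. Thus $a$ has no pole along it, and since
$\hY$ is normal, $a$ is holomorphic. It is locally constant on $A$ by Lemma~\ref{flat} and (a).
\end{proof}

The mapping $\hat\pi\colon\hY_\lambda\to X$ is finite, and it is injective where $h\ne0$. Given $x\in Z^h$, let $S_\lambda$ be the union of the images of the germs
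$(\hY_\lambda,y)$ with $y\in A$ and $\hat\pi(y)=x$. Define $S'_\lambda$ in the same way from $A'$. These germs at $x$ have pure codimension $p-1$, and
$S_\lambda\cap Z^h=Z$. Outside $Z^h$ they are disjoint, and their union there is the set where $F_j=\lambda_jh$ for $j=2,\ldots,p$.

In view of (a), the current $\rho\w\mu^{\psi-\lambda}$ is locally a tensor product up to a smooth factor. We define the slice
$$
R_\lambda=\pi_*(\kappa^p\rho\w\mu^{\psi-\lambda}).
$$
If $V$ is not dominant, then $\pi(V\cap Y_\lambda)$ has codimension $>p$. By the dimension principle $\rho_V$ then gives no contribution to $R_\lambda$, and this
remains true if $\kappa$ is replaced by any other smooth function. As before $\kappa\rho_V=0$ if $\kappa\equiv0$ on $V$. Thus only the essential $V$ contribute,
and $R_\lambda$ has support on $Z$.

\begin{lma}\label{slice}
If $\lambda$ is generic, then $R_\lambda\in\CH_Z(X)$. Near $x\in Z^h$ we have $R_\lambda=\dbar\gamma_\lambda$, where $\gamma_\lambda$ is a pseudomeromorphic
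$(0,p-1)$-current that has support on $S_\lambda$ and is annihilated by the functions $F_j-\lambda_jh$.
\end{lma}

\begin{proof}
For each of the finitely many points $y\in\hY_\lambda$ over $x$ we define a holomorphic function $k$ near $q^{-1}(y)$. If $y\in A'$ we put $k=0$, and if $y\in A$ we put
$$
k=\frac{1+|\lambda|^2}{1+|\lambda|^2+a\cdot\overline{a(y)}} .
$$
In the latter case $\kappa=(1+|\psi|^2)/(1+|\psi|^2+|a|^2)$ near $q^{-1}(y)$. By Lemma~\ref{disj} and \eqref{anti}, the entries of $\psi-\lambda$,
$\bar\psi-\bar\lambda$, and $\bar a-\overline{a(y)}$ annihilate $\rho_V\w\mu^{\psi-\lambda}$ there if $V$ is dominant. In the former case $\kappa\rho_V=0$ for each
dominant $V$ that meets $q^{-1}(y)$. Hence $\kappa$ can be replaced by $k$ in the definition of $R_\lambda$ near $x$, and we can take
$\gamma_\lambda=\pi_*(k^p[1/s^p]\mu^{\psi-\lambda})$. Since $x$ is arbitrary, $R_\lambda$ is $\dbar$-closed in $X$.
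\end{proof}

\begin{lma}\label{span}
The germ of $R$ at $0$ belongs to the $\Ok_0$-module generated by the $R_\lambda$ with $\lambda$ generic.
\end{lma}

\begin{proof}
We first claim that a test form $\xi$ that annihilates all these $R_\lambda$ also annihilates $R$. The current
$\tau=\psi_*(\kappa^p\rho\w\pi^*\xi)$ on $\PP^{p-1}$ is pseudomeromorphic of bidegree $(p-1,0)$. If $\lambda$ is generic, then by (a) we can use the entries of $\psi$ and local equations
for the components of $D$ as part of a coordinate system at each point of $Y_\lambda$. It follows that $\tau$ is smooth near $\lambda$, and that its value at $\lambda$ is a constant times
$R_\lambda.\xi=0$. By continuity $\tau$ vanishes wherever it is smooth, and so $\tau=0$, see Section~\ref{prel}. Since $b$ is a pullback under $\psi$, the claim
follows from \eqref{up}.

We may assume that $0\in Z$. Let $\Phi$ be a complete intersection of $p$ functions in a high power of $\I_Z$. It annihilates $\rho_V$ for all essential $V$, and hence it annihilates $R$ and all
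$R_\lambda$. By \eqref{ds} and Cartan's Theorem~B we have $R=v\mu^\Phi$ and $R_\lambda=v_\lambda\mu^\Phi$ in a fixed small ball, with $v$ and $v_\lambda$
holomorphic. We may assume that $\Phi$ and the coordinates $z'=(z_1,\ldots,z_{n-p})$ have $0$ as their only common zero in the closed ball.
Given $\ell\ge1$, a holomorphic $n$-form $\phi$, and small $\epsilon_j$, let $\xi$ be a test form that near $Z^\Phi$ is equal to
$$
\bigwedge_{j=1}^{n-p}\frac{\dbar\chi(|z_j|^2/\epsilon_j)}{z_j^\ell}\w\phi .
$$
By Stokes' theorem $v\mu^\Phi.\xi$ is independent of the $\epsilon_j$. It is therefore a nonzero constant times the Grothendieck residue of $v\phi$ with respect to
$((z')^\ell,\Phi)$, and likewise for $v_\lambda$. By local duality we get in this way all linear functionals on $\Ok_0/\J((z')^\ell,\Phi)$.

Let $\mathfrak a\subset\Ok_0$ be generated by $\Phi$ and all the $v_\lambda$. The claim shows that $v\in\mathfrak a+\J((z')^\ell)$ for every $\ell$. By Krull's intersection
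theorem, $v\in\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed} (i)]
We may assume that $I=(1,\ldots,p)$. If $p=1$ or $p=n$, then the support $Z$ of $R$ is the zero set of a complete intersection, and the statement follows from \eqref{ds}.

Otherwise, by Lemmas~\ref{span} and~\ref{slice}, we have $R=\dbar\gamma$ near $0$. Here $\gamma$ is a combination, with holomorphic coefficients, of the currents $\gamma_\lambda$
for $\lambda$ in a finite nonempty set $\Lambda$ of generic points. Let $S=\bigcup_{\lambda\in\Lambda}S_\lambda$ and
$$
G_j=\prod_{\lambda\in\Lambda}(F_j-\lambda_jh),\qquad j=2,\ldots,p.
$$
Then $\gamma$ has support on $S$ and is annihilated by $G$. Moreover $S\cap Z^h=Z$, and $S\setminus Z^h$ is open and closed in $Z^G\setminus Z^h$.
Thus $S$ meets the union $S''$ of the other components of $Z^G$ only in $Z^h$. By the Nullstellensatz, some power of $h$ is $h_1+h_2$ with $h_1\in\I_{S''}$ and $h_2\in\I_S$.
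Then $Z^G\setminus Z^{h_1}=S\setminus Z$, so $(h_1,G)$ is admissible with essential intersection $Z$.

Both $\gamma$ and $\gamma_0=[1/h_1]\mu^G$ have support on $S$ and are $\dbar$-closed outside $Z$. By Lemma~\ref{coh} the ideal sheaf of all $u$ such that
$u\gamma\in\Ok\gamma_0$ is coherent, and by \eqref{ds} its zero set is contained in $Z^{h_1}$. Hence $h_1^{N-1}\gamma=v\gamma_0$ for some $N$ and some
holomorphic $v$. By the dimension principle $\gamma=v[1/h_1^N]\mu^G$, and so $R=v\mu^{(h_1^N,G)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stci}]
If $Z$ is the zero set of a $p$-tuple $F$, then $R^F_{1,\ldots,p}=\mu^F$ is $\dbar$-closed with support $Z$. This gives one direction in both parts.
If $p=2$ and $(h,G)$ is admissible, then the closure of $Z^G\setminus Z^h$ is a hypersurface, so $Z_e(h,G)$ is the zero set of two functions. Thus (ii) follows from
Theorem~\ref{closed}.

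Now assume that $Z^f=Z$ and that all $R^f_I$ are $\dbar$-closed. We may assume that $1<p<n$. A unitary change of $f$ replaces the coefficients by linear combinations of them.
On each component of $Z$, pick a point over which the blow-up of $\J(f)$ has a fiber of dimension $p-1$. A generic linear subspace of $\PP^{m-1}$ of codimension $p$ misses these
fibers. After a generic unitary change we thus have $|f|\le C|F|$ near the chosen points, and by Bertini's theorem $F$ is a complete intersection.

Write $Z^F=Z\cup Z'$, where $Z'$ is the union of the other components. For a dominant $V$ the set $\pi(V)$ is a component of $Z^F$, and $V$ is essential if and only if
$\pi(V)\subset Z$. Let $\lambda$ be generic. The germ at $0$ of the complete intersection $\{F_j=\lambda_jh,\ j=2,\ldots,p\}$ has no component in $Z^h$, so it is
$S_\lambda\cup S'_\lambda$. We have $S_\lambda\cap Z^h\subset Z$ and $S'_\lambda\cap Z^h\subset Z'$. In particular $S_\lambda$ is nonempty, and
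$S_\lambda\cap S'_\lambda\subset Z\cap Z'$ has dimension at most $n-p-1$. By the connectedness theorem $S'_\lambda$ is empty. Hence $Z^F=Z$ at $0$.
\end{proof}

\begin{ex}\label{detex}
Let $Z\subset\C^6$ be the variety of $2\times3$ matrices of rank at most one. Its germ at $0$ is irreducible of codimension $2$. By an argument due to Hochster it is not a
set-theoretic complete intersection. In fact, averaging over $SU(2)$ shows that the ring of convergent power series in the three maximal minors is a direct summand of $\Ok_0$, and so
$H^3_{\I_Z}(\Ok_0)\neq0$.

By Corollary~\ref{stci}~(ii), every $\dbar$-closed $R^f_I$ with $|I|=2$ and support on $Z$ vanishes near $0$. Thus for no nonzero germ $\mu\in\CH_Z$ can the
residue factors be chosen closed, either in Theorem~\ref{main} or in the sum in \cite[Theorem~1.1]{A3}. In particular one cannot take $m=p$. The obstruction is specific to the currents
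\eqref{bmdef}: since $Z$ is Cohen-Macaulay, the current associated with a minimal free resolution of $\Ok/\I_Z$ is $\dbar$-closed, see \cite{A4}.
\end{ex}

\begin{ex}\label{planes}
In $\C^3_x\times\C^3_y$ let $h=x_1+y_1$ and
$$
G=(x_1y_1,\ x_1y_2+x_2y_1,\ x_1y_3+x_3y_1).
$$
Outside $Z^h$ the zero set of $G$ is $\{x=0\}\cup\{y=0\}$, so $(h,G)$ is admissible with $p=4$. Its essential intersection consists of two planes that meet only at the
origin, and by the connectedness theorem it is not a set-theoretic complete intersection. Nevertheless it is the support of a $\dbar$-closed coefficient, by Theorem~\ref{closed}~(ii).
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
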